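\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ICS}{\textsc{Interval-Constrained Scheduling}}
\newcommand{\SAT}{\textsc{CNF-Sat}}
\DeclareMathOperator{\poly}{poly}

\title{Scheduling interval-constrained jobs on few machines:\\
fixed-parameter tractability in the looseness and matching lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

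\begin{abstract}
\noindent
We consider the non-preemptive scheduling of $n$ jobs with time windows on $m$ identical machines. Each window has length at most $\ell$, and exceeds the processing time of its job by at most a factor $\lambda$ and by at most $\sigma\le\ell$ time units. Van Bevern, Niedermeier, and Such\'y solved this problem, after sorting, in $\ell^{O(\lambda m)}\cdot n$ time. We remove $\lambda$ from the exponent of $\ell$ and obtain a running time of $2^{O(\lambda m)}\cdot(\sigma+1)^{2.372m}\cdot n$. Both exponents are optimal up to constant factors unless satisfiability of CNF formulas of unbounded width can be decided in subexponential time. We also strengthen their W[1]-hardness result for the parameter $m$ to XNLP-completeness for every $\lambda>1$, show that the problem on one machine is NP-hard for every $\lambda>2$, and give a faster algorithm for the parameter $m+\sigma$.

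\medskip\noindent
\textbf{Keywords}\quad time windows $\cdot$ machine minimization $\cdot$ pseudo-polynomial time $\cdot$ fixed-parameter tractability $\cdot$ XNLP
\end{abstract}

\section{Introduction}

Deciding whether jobs with time windows fit on a given number of machines is one of the basic feasibility questions in scheduling. We study it in the following form.

\medskip\noindent\ICS\\
\emph{Input:} A number $m$ of identical machines and a set $J$ of $n$ jobs, where job $j$ has release time $t_j\in\mathbb N$, deadline $d_j\in\mathbb N$, and processing time $p_j\in\mathbb N$.\\
\emph{Question:} Can each job $j$ be given $p_j$ consecutive time units on one machine inside its \emph{time window} $[t_j,d_j)$, so that jobs on the same machine do not overlap?

\medskip\noindent
Let $\ell:=\max_j(d_j-t_j)$. Two parameters due to \citet{CEHWW04} measure how much freedom the windows leave.

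\paragraph{Looseness} An instance has \emph{looseness} $\lambda\ge1$ if $d_j-t_j\le\lambda p_j$ for every job $j$.

\paragraph{Slack} An instance has \emph{slack} $\sigma\in\mathbb N$ if $d_j-t_j\le p_j+\sigma$ for every job $j$. One can always take $\sigma\le\ell$.

\medskip\noindent
The problem is solvable in pseudo-polynomial time when $\lambda$ and $m$ are fixed, but the degree of the known polynomial is proportional to $\lambda m$ \citep{BNS17}. We determine the role of each parameter: the degree has to grow linearly with $m$, under a complexity assumption, and it need not depend on $\lambda$ at all.

\begin{table}[t]
\centering\small
\caption{Previous and new results. Running times omit an additive $O(n\log n)$.}
\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Setting & \citet{BNS17} & This paper\\
\midrule
looseness $\lambda$ & $\ell^{O(\lambda m)}\,n$ & $2^{O(\lambda m)}(\sigma+1)^{2.372m}\,n$ (Theorem~\ref{thm:loose})\\
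looseness $\lambda$, $m=1$ & $\ell^{O(\lambda)}\,n$ & $2^{O(\lambda)}(\sigma+1)^{1+\varepsilon}\,n$ (Theorem~\ref{thm:loose})\\
slack $\sigma\ge1$ & $(\sigma+1)^{O(\sigma m)}\,n$ & $(m+1)^{O(\sigma)}(\sigma+1)^{O(m)}\,n$ (Theorem~\ref{thm:slack})\\
parameter $m$, fixed $\lambda>1$ & W[1]-hard & XNLP-complete (Theorem~\ref{thm:hard})\\
weak NP-hardness & $m=2$, $\lambda>1$ & also $m=1$, $\lambda>2$ (Theorem~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work}
The problem is strongly NP-hard for $m=1$ \citep{GJ79}. If $m$ is part of the input, then it is NP-hard for each $\lambda>1$ and for $\sigma=2$ \citep{CEHWW04}. The closest work is that of \citet{BNS17}, whose results appear in Table~\ref{tab}. Their algorithms rest on bounds for the \emph{height}, the largest number of time windows sharing a point. \citet{COR06} gave a pseudo-polynomial algorithm for throughput maximization at each fixed looseness, again with a degree that depends on the looseness.

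Later work has concentrated on the height and on precedence constraints. \citet{HM24} proved fixed-parameter tractability for the height combined with the smaller of the slack and the largest processing time. XNLP-hardness is known in the presence of precedence constraints \citep{BGNS21,DNSKH26}; the second of these papers also surveys the area. We know of no earlier improvement of the $\ell^{O(\lambda m)}$ bound.

\citet{BDW26} proved tight pseudo-polynomial lower bounds for \textsc{Bin Packing} under the Exponential Time Hypothesis (ETH). Under the Strong ETH, they showed that $m-1$ is the optimal exponent for makespan minimization with release times. A refutation of ETH has since been announced \citep{OAI26b}. We therefore use neither hypothesis, and reduce from satisfiability with clauses of unbounded width.

\paragraph{Our contributions}
Our main result, proved in Section~\ref{sec:loose}, is an algorithm with running time $2^{O(\lambda m)}\cdot(\sigma+1)^{O(m)}\cdot n+O(n\log n)$. Thus, for every fixed number of machines and numbers encoded in unary, the problem is fixed-parameter tractable in the looseness.

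Section~\ref{sec:hard} contains the matching conditional lower bounds, together with the XNLP-completeness and NP-hardness results. For $1<\lambda\le2$, the exponent of $\ell$ turns out to be exactly $m-1$, under the stronger of the two hypotheses stated in Section~\ref{sec:prelim}. For $\lambda>2$, we determine it only up to a constant factor. In Section~\ref{sec:slack}, we improve the running time for the combined parameter $m+\sigma$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation}
We assume $1\le p_j\le d_j-t_j$ for all jobs. Rounding start times down preserves feasibility, so times are integers, and we usually identify an interval with its integer points. A job started at $s_j$ is \emph{active} during $[s_j,s_j+p_j)$. Start times that respect the windows can be realized on $m$ machines if and only if at most $m$ jobs are active at any time.

Vectors are compared componentwise, logarithms are binary, and arithmetic operations take unit time. We write $\omega$ for the exponent of matrix multiplication. It satisfies $\omega<2.372$ \citep{ADVXXZ25}, and $\omega\le9/4$ has been announced \citep{OAI26a}.

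\paragraph{Parameterized intractability}
The class XNLP consists of the parameterized problems that can be solved nondeterministically in $f(k)\poly(|x|)$ time and, simultaneously, $f(k)\log|x|$ space. Here $x$ is the input, $k$ is the parameter, and $f$ is computable. Hardness refers to parameterized reductions that use $f(k)+O(\log|x|)$ space. It implies W[$t$]-hardness for every $t$ \citep{BGNS21}.

In \textsc{Target Outdegree Orientation}, we are given a graph with positive integer edge weights and an integer target for each vertex. The question is whether the edges can be oriented so that the total weight leaving each vertex equals its target. With numbers in unary, this problem is XNLP-complete parameterized by the width of a given path decomposition \citep{BCW22}.

\paragraph{Satisfiability}
\SAT{} asks whether a CNF formula $\varphi$ with $N$ variables and $M$ clauses of arbitrary width is satisfiable. We assume that $M\ge1$ and that no clause is empty or contains a variable twice. By the \emph{CNF hypothesis} we mean that, for some $\delta>0$, \SAT{} has no $2^{\delta N}\poly(|\varphi|)$-time algorithm. The \emph{strong CNF hypothesis} asserts this for every $\delta<1$. \citet{KPSXZ26} list the latter among the hypotheses that are not known to fall with ETH.

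\section{Stronger hardness results}\label{sec:hard}

This section derives four lower bounds from a single construction.

\begin{theorem}\label{thm:hard}
The following statements hold for \ICS.
\begin{enumerate}
\item[(i)] For every fixed $\lambda>1$ and numbers in unary, it is XNLP-complete parameterized by $m$. Hardness holds even for looseness $1+n^{-c}$, for any fixed integer $c\ge1$.
\item[(ii)] For $m=1$ and every fixed $\lambda>2$, it is weakly NP-hard.
\item[(iii)] Suppose that, for some fixed $m\ge2$, $\lambda>1$, and $\gamma\ge0$, it is solvable in $\ell^{\gamma}\poly(n)$ time. Then \SAT{} is solvable in $2^{(\gamma/(m-1)+\varepsilon)N}\poly(|\varphi|)$ time for every $\varepsilon>0$.
\item[(iv)] Suppose that, for some fixed $m\ge3$ and $\delta>0$, it is solvable in $2^{\delta\lambda m}\poly(n+\ell)$ time. Then \SAT{} is solvable in $2^{36\delta N}\poly(|\varphi|)$ time.
\end{enumerate}
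\end{theorem}

\noindent
In particular, the CNF hypothesis excludes the running times $f(\lambda,m)\,\ell^{o(m)}\poly(n)$ and $2^{o(\lambda m)}(n+\ell)^{f(m)}$ for every function $f$.

Like \citet{BNS17}, we store a number in the delay that a machine has accumulated, and we pad jobs to make the looseness small. In addition, we pin certain jobs to prescribed machines. This lets us inspect the delay of any machine at any stage, and lets a choice be shared between two distant places. We describe these possibilities by an intermediate problem.

\begin{definition}[Slot system]
A \emph{slot system} consists of $m$ \emph{lanes} and a set $E$ of \emph{links}. Each link $e$ has a weight $w_e\in\mathbb N$, a positive integer length $B_e$, and two \emph{slots}. Different links have different lengths. A slot of $e$ is an interval $[a,a+B_e)$ with $a\in\mathbb N$, placed in one of the lanes. Consecutive slots of a lane are separated by a gap of at least one.

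Each slot has a \emph{test}, which is an interval of integers (all integers, unless specified). The last test of lane $i$ is a single number $T_i$, and $T_i:=0$ if the lane is empty. We require $\sum_iT_i=W$, where $W:=\sum_ew_e$.

A \emph{selection} chooses one slot of each link. The \emph{level} after a slot is the total weight of the selected slots in its lane up to and including that slot. The selection is \emph{valid} if the level after each slot lies in the test of that slot.

The \emph{hull} of a link is the shortest interval containing both of its slots. The \emph{stretch} of the system is the maximum, over all links $e$, of the length of the hull divided by $B_e$. A link is \emph{vertical} if its slots are the same interval in two different lanes.
\end{definition}

\begin{construction}\label{con}
Let a slot system and an integer $q\ge1$ be given. Intersect all tests with $[0,W]$, and return a trivial no-instance if one of them becomes empty. Let $H$ exceed the largest right endpoint of a slot by one, and put
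\[
D:=W+1,\qquad G:=q(m+1)D.
\]
We use $m$ machines. For a lane $i\in\{1,\dots,m\}$ with slots $[a_1,b_1),\dots,[a_s,b_s)$, in this order, and tests $[\alpha_h,\beta_h]$, create the following \emph{frame jobs}:
\begin{itemize}
\item one job with processing time $a_1G+iD$ that must start at time $0$;
\item for $1\le h<s$, one job with processing time $(a_{h+1}-b_h)G$ that must start in $b_hG+iD+[\alpha_h,\beta_h]$;
\item one job that must start at $b_sG+iD+T_i$ and end at $HG$.
\end{itemize}
An empty lane gets a single frame job occupying $[0,HG)$. For each link $e$ with hull $[a,b)$, create two \emph{link jobs} with time window $[aG,\,bG+(m+1)D)$. The \emph{light} one has processing time $B_eG$, and the \emph{heavy} one has processing time $B_eG+w_e$.
\end{construction}

We first record the size of the output and then prove correctness.

\begin{lemma}\label{lem:size}
For a slot system of stretch $\rho$, Construction~\ref{con} creates $4|E|+m$ jobs with time windows in $[0,HG)$ and looseness $\rho+1/q$.
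\end{lemma}

\begin{proof}
There are $2|E|+m$ frame jobs and $2|E|$ link jobs. Their windows lie in $[0,HG)$ because $mD+W<(m+1)D\le G$. A frame job either has no slack, or has slack at most $W<G/q$ and processing time at least $G$. The window of a job of link $e$ has length at most $\rho B_eG+G/q$, and its processing time is at least $B_eG$.
\end{proof}

\begin{lemma}\label{lem:con}
Construction~\ref{con} outputs a yes-instance if and only if the slot system has a valid selection.
\end{lemma}

\begin{proof}
($\Leftarrow$) Put the heavy job of each link into its selected slot and the light job into the other one. Machine $i$ alternates, without idling, between the frame jobs of lane $i$ and the jobs in the slots of lane $i$. Let $u$ and $u'$ be the levels before and after a slot $[a,b)$. The job in this slot runs during $[aG+iD+u,\,bG+iD+u')$, which is inside its window. The next frame job may start at the end of this interval because $u'$ passes the test.

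($\Rightarrow$) The frame jobs have total processing time $mHG-2G\sum_eB_e-W$, and the link jobs have total processing time $2G\sum_eB_e+W$. Hence no machine is idle during $[0,HG)$. Number the machines so that the first frame job of lane $i$ is on machine $i$. Every later job on machine $i$ then starts at a time congruent to $iD+u$ modulo $G$, where $u\in[0,W]$ is the total weight of the heavy jobs preceding it on that machine. The intervals $[iD,iD+W]$ are disjoint subsets of $[0,G)$. So all frame jobs of lane $i$ are on machine $i$, and their windows force them to appear in order.

Each slot of a link $e$ thus corresponds to a gap between two consecutive frame jobs. The length of this gap differs from $B_eG$ by at most $W$, so it is positive. There are $2|E|$ gaps and $2|E|$ link jobs, so each gap is filled by exactly one link job. Since $2W<G$ and the links have distinct lengths, the two gaps of $e$ are filled by the two jobs of $e$. Select the slots containing heavy jobs. The number $u$ belonging to a frame job is then the level after the preceding slot, and the window of the frame job forces it to pass the test.
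\end{proof}

It remains to build a suitable slot system for each of the four claims.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Take an instance of \textsc{Target Outdegree Orientation} with a path decomposition of width $k$. We may assume that no vertex is isolated and that the targets sum to the total edge weight. Scanning the decomposition, greedily assign the vertices to $m:=k+1$ lanes so that vertices sharing a bag get different lanes. Order the edges by the first bag containing both endpoints. The $r$th edge becomes a vertical link of length $r$, with the weight of the edge, between the lanes of its endpoints. Place these links one after another with gaps of one.

Vertices in the same lane occupy disjoint intervals of bags. Therefore the slots belonging to a vertex $v$ are consecutive in its lane. The test of the last of them is the sum of the targets of $v$ and of all earlier vertices in the lane. Read the selection of a slot of $v$ as orienting that edge away from $v$. Then valid selections are exactly the required orientations.

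The stretch is $1$, so Construction~\ref{con} with $q=(4|E|+m)^c$ gives looseness $1+n^{-c}$ and polynomially bounded numbers. The lane of a vertex can be recomputed whenever it is needed by storing the lanes of the current bag in $O(k\log k)$ bits. All other steps need only logarithmic space.

For membership, yes-instances have height at most $2m(\lambda\log\ell+1)$ \citep[Lemma~4.2 and Proposition~4.3]{BNS17}. Reject if this bound fails. Otherwise sweep over time and guess which jobs to start. It suffices to store the current time, at most $m$ completion times, and one bit for each job whose window contains the current time.

\medskip
(ii) Take a \textsc{Subset Sum} instance with items $w_1,\dots,w_N$ and target $T$, and let $q\ge2$. Use one lane, and give link $i$ weight $w_i$ and length $q^i$. Arrange the slots in the order $N,\dots,1,1,\dots,N$ with gaps of one. The $N$th slot has test $\{T\}$ and the last slot has test $\{W\}$. Valid selections correspond to subsets with sum $T$. The hull of link $i$ has length at most $2(q+\dots+q^i)+2i$, so the stretch is at most $2q/(q-1)+2/q$. For a sufficiently large constant $q$, Construction~\ref{con} gives looseness at most $\lambda$, and all numbers have polynomially many bits.

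\medskip
(iii) We use lane $m$ to absorb unused choices, like the dumpster bin of \citet{BDW26}. Repeated choices are made consistent by the convexity argument of \citet{Beh46}, which \citet{ABHS22} used for the same purpose.

Fix an integer $k$. Pad the variables and split them into $K:=(m-1)k$ groups of size $\lceil N/K\rceil$. Identify the assignments of a group with the integers in $[0,V)$, where $V:=2^{\lceil N/K\rceil}$. Each lane $i<m$ receives $k$ groups, and $\iota(a)\in\{0,\dots,k-1\}$ is the index of group $a$ within its lane. Put
\begin{gather*}
\Delta:=2M,\qquad R:=\Delta V,\qquad f_a(v):=vR^{\iota(a)}+v^2R^k,\\
F:=\Delta V^2R^k,\qquad U:=K(\Delta+1)F+1,\qquad U':=(K\Delta+1)U.
\end{gather*}
Note that $0\le\Delta f_a(v)\le F$. Let $\chi_{c,a}(v)$ be $1$ if assignment $v$ of group $a$ satisfies clause $c$, and $0$ otherwise.

A \emph{stage} of group $a$ consists of $V$ vertical links between the lane of $a$ and lane $m$, one for each $v\in[0,V)$. For $c=1,\dots,M$, we create a \emph{check stage} for every group and then a \emph{reset stage} for every group. At the end, we create a \emph{final stage} for every group. The link for $v$ has weight
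\[
\begin{array}{ll}
U'+\chi_{c,a}(v)\,U+f_a(v)&\text{in a check stage,}\\[2pt]
U'+(1-\chi_{c,a}(v))\,U+f_a(v)&\text{in a reset stage,}\\[2pt]
U'+\bigl(F-\Delta f_a(v)\bigr)&\text{in a final stage.}
\end{array}
\]
Call the last summand the \emph{payload}. For any set containing at most one link per stage, the payloads sum to less than $U$, and all summands other than $U'$ sum to less than $U'$. Give the links the lengths $1,2,\dots$ and place them one after another with gaps of one.

In a lane $i<m$, the level after its $s$th stage must lie in $[sU',(s+1)U')$. After the last stage, we narrow this test to
\[
T_i:=k(\Delta+1)U'+kMU+kF.
\]
After the check stages of clause $c$, we require the levels of lanes $1,\dots,m-1$ to sum to at least
\begin{equation}\label{eq:clause}
(2c-1)KU'+\bigl((c-1)K+1\bigr)U.
\end{equation}
All links are vertical, so the sum of all $m$ levels at this point is known. The requirement is therefore a test in lane $m$. Finally, $T_m:=W-\sum_{i<m}T_i$.

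Consider a valid selection. By induction on $s$, exactly one link of every stage is selected outside lane $m$. Let $u_{a,1},\dots,u_{a,\Delta}$ be the values chosen in the check and reset stages of group $a$, and let $v_a$ be the value chosen in its final stage. Fix a lane $i<m$. Its last test, taken modulo $U$, shows that its payloads sum to $kF$. With $a$ ranging over the groups of this lane, this means
\[
\sum_a\eta_aR^{\iota(a)}+\eta R^k=0,\quad\text{where}\quad
\eta_a:=\sum_b(u_{a,b}-v_a),\quad \eta:=\sum_{a,b}(u_{a,b}^2-v_a^2).
\]
Since $|\eta_a|<R$, reducing modulo $R,R^2,\dots,R^k$ shows that all $\eta_a$ vanish, and hence so does $\eta$. It follows that
\[
\sum_{a,b}(u_{a,b}-v_a)^2=\eta-2\sum_av_a\eta_a=0.
\]
So all stages of group $a$ choose $v_a$. The middle summands of the check and reset stages of each clause then add up to $KU$, and \eqref{eq:clause} is reached if and only if some $v_a$ satisfies clause $c$. Thus $\varphi$ is satisfiable. Conversely, choosing the values of a satisfying assignment in every stage passes all tests.

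The stretch is $1$, so a constant $q$ gives looseness $\lambda$. For fixed $k$ and $m$, we have $n=O(MV)$, $H=O(M^2V^2)$, and $W\le V^{k+3}\poly(M)$. Hence $\ell\le HG\le V^{k+5}\poly(M)$. An $O(\ell^\gamma n^d)$-time algorithm with $d\ge1$ therefore decides $\varphi$ in $V^{\gamma(k+5)+d}\poly(|\varphi|)$ time. Since $V\le2\cdot2^{N/((m-1)k)}$, the claim follows by choosing $k$ large.

\medskip
(iv) Let $r:=\lceil N/(m-2)\rceil$. Assign at most $r$ variables to each of the lanes $1,\dots,m-2$, and add dummy variables until each of these lanes has $2r$ variables. Every assignment of $\varphi$ extends to one with exactly $r$ true variables per lane.

Time is divided into rounds $0,\dots,M+1$. For each variable $x$ and each $c\in\{0,\dots,M\}$, create a link $e_{c,x}$ of weight $1$. Both of its slots are in the lane of $x$, one in round $c$ and one in round $c+1$. We say that the link is \emph{true} if its later slot is selected. We now prescribe the exact gain in level over consecutive groups of slots. The level at the start of each group is then known, so all requirements below can be written as tests.

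In rounds $0$ and $M+1$, each of the first $m-2$ lanes must gain $r$. In a round $c\in\{1,\dots,M\}$, the group of $x$ contains the later slot of $e_{c-1,x}$ and the earlier slot of $e_{c,x}$.
\begin{itemize}
\item If $x$ does not occur in clause $c$, then the group consists of these two slots and must gain $1$.
\item Otherwise, we insert between them two vertical links of weight $2$, the first leading to lane $m-1$ and the second to lane $m$. The group begins with the slot of $e_{c-1,x}$ if $x$ occurs positively, and with the slot of $e_{c,x}$ if it occurs negatively. The group must gain $3$, and its first two slots must gain at least $1$.
\end{itemize}
Lane $m-1$ must gain $2$ in each of the rounds $1,\dots,M$, and $T_m:=W-\sum_{i<m}T_i$.

In a valid selection, parity forces exactly one slot of weight $1$ to be selected in the group of $x$. So the links $e_{0,x},\dots,e_{M,x}$ have a common truth value, which we assign to $x$. The first slot of a four-slot group is selected if and only if its literal is true. In round $c$, some group has its first vertical link selected in lane $m-1$. The first slot of this group must then be selected, so clause $c$ is satisfied.

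Conversely, take a satisfying assignment with $r$ true variables per lane, and pick one true literal in each clause. In the group of this literal, select the slot of the second vertical link. In all other four-slot groups, select that of the first. Together with the truth values, this gives a valid selection.

To lay out the slots, let $P:=(|E|+1)^2$. Give the vertical links distinct lengths in $[1,|E|]$ and the other links distinct lengths in $(P,2P)$. Each round consists of $2r$ periods of length $6P$, and its $y$th period serves the $y$th variable of every lane. The slots of weight $1$ start at the beginning of the first and last third of their period. The vertical links are placed one after another, with gaps of one, in the middle third. Each hull is contained in $2r+1$ periods, so the stretch is at most $12r+6$. With $q=1$, we obtain looseness $\lambda=12r+7$, and thus $\lambda m\le36N+19m$. Both $n$ and $\ell$ are polynomial in $|\varphi|$, which proves the claim.
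\end{proof}

\section{A faster algorithm for bounded looseness}\label{sec:loose}

Theorem~\ref{thm:hard} leaves room for a running time in which $\lambda m$ is the exponent of a constant and only $m$ is the exponent of $\ell$. We now attain this running time.

\begin{theorem}\label{thm:loose}
For every fixed $\varepsilon>0$, \ICS{} with looseness $\lambda$ and slack $\sigma$ is solvable in
\[
2^{O(\lambda m)}\cdot(\sigma+1)^{\mu+\varepsilon m}\cdot n+O(n\log n)
\]
time, where $\mu:=\min\{\omega m,\,3m-2\}$.
\end{theorem}

\noindent
A sweep over time has to remember which of the currently available jobs have been started. There can be about $\lambda m$ such jobs on each of $\log\ell$ length scales, which explains the bound $\ell^{O(\lambda m)}$. We instead split time recursively and remember which jobs start \emph{inside an interval}. Jobs on scales below the length of the interval are controlled by choosing its endpoints well. Jobs on larger scales are numerous, but few of them fit into the interval together.

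Round $\lambda$ up to an integer and put $\tau:=\sigma+2$. The \emph{start window} of job $j$ is $A_j:=[t_j,\,d_j-p_j+1)$. Its size $v_j:=|A_j|$ satisfies $v_j\le\lambda p_j$ and $v_j<\tau$. The \emph{core} of $j$ is the possibly empty interval $[d_j-p_j,\,t_j+p_j)$. Job $j$ \emph{crosses} a time $c$ if $A_j$ contains both $c-1$ and $c$.

We begin with three properties of yes-instances.

\begin{lemma}\label{lem:sparse}
For every feasible schedule and every interval $I$ of length $L\ge1$,
\begin{enumerate}
\item[(a)] the set $Y$ of jobs starting in $I$ satisfies
\begin{equation}\label{eq:volume}
\sum_{j\in Y}\min\{p_j,L\}\le2mL,
\end{equation}
\item[(b)] $\sum_{j\colon A_j\subseteq I}v_j\le2\lambda mL$, and
\item[(c)] no time lies in more than $m$ cores.
\end{enumerate}
One can test in $O(n\log n)$ time whether an instance satisfies (c) and, for all $I$, (b).
\end{lemma}

\begin{proof}
On each machine, all jobs starting in $I$ except the last one run entirely within $I$. They contribute at most $L$ to the sum, and so does the last one. This gives (a). If $A_j\subseteq I$, then $j\in Y$ and $v_j\le\lambda\min\{p_j,L\}$, so (b) follows. Every job is active throughout its core, which gives (c).

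Property (c) is tested by sorting. Property (b) is the criterion for preemptively scheduling tasks of length $v_j/(2\lambda m)$ with windows $A_j$ on one machine, and is decided by the earliest-deadline rule \citep{Hor74}.
\end{proof}

\noindent
We reject instances violating (b) or (c), and assume both from now on. The next lemma provides the points at which we split time.

\begin{lemma}\label{lem:cut}
For every interval $[a,b)$ of length $L\ge2$, some integer $c\in[a+L/4,\,b-L/4]$ is crossed by at most $18\lambda m$ jobs with $v_j\le L$.
\end{lemma}

\begin{proof}
There are at least $\lfloor L/2\rfloor\ge L/3$ integers in this range. A job with $v_j\le L$ that crosses one of them has $A_j\subseteq[a-L,b+L)$, and it crosses fewer than $v_j$ integers. By Lemma~\ref{lem:sparse}(b), there are at most $6\lambda mL$ crossings in total. The claim follows by averaging.
\end{proof}

\begin{definition}[Decomposition]\label{def:dec}
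For each integer $k$, let $c_k$ be the first point given by Lemma~\ref{lem:cut} for $[k\tau,(k+1)\tau)$. A \emph{block} is an interval $[c_k,c_{k+1})$ that meets a start window. The \emph{roots} are the blocks and the nonempty gaps between consecutive blocks. An interval $I$ is a \emph{leaf} if every start window meeting $I$ contains $I$. Starting from the roots, split every interval that is not a leaf at a point given by Lemma~\ref{lem:cut}. All intervals obtained in this way, including the roots, are called \emph{nodes}.
\end{definition}

\noindent
The intervals $[c_k,c_{k+1})$ have length between $\tau/2$ and $3\tau/2$. So each start window meets at most three blocks, and there are $O(n)$ roots. Gaps and intervals of length one are leaves, so the recursion has depth $O(\log\tau)$. The nodes that are split at a given depth are disjoint, and each has an endpoint of a start window strictly inside it. Hence there are $O(n\log\tau)$ nodes.

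Since all $v_j<\tau$, each endpoint of a root is crossed by at most $18\lambda m$ jobs. Every other endpoint of a node was chosen for a longer interval. Therefore,
\begin{equation}\label{eq:light}
\text{each endpoint of a node $I$ is crossed by at most $18\lambda m$ jobs with $v_j\le|I|$.}
\end{equation}

Let $J(I)$ be the set of jobs with $A_j\subseteq I$. The other jobs whose start window meets $I$ form the set $\Gamma(I)$ of \emph{guests}. A \emph{candidate} for $I$ is a set $Y$ with $J(I)\subseteq Y\subseteq J(I)\cup\Gamma(I)$ that satisfies \eqref{eq:volume} for $L=|I|$. The following count is the key step.

\begin{lemma}\label{lem:cand}
Every node $I$ has $O(\lambda m\log\tau)$ guests and at most $2^{O(\lambda m)}(\log\tau)^{2m}$ candidates.
\end{lemma}

\begin{proof}
Let $L:=|I|$. Every guest crosses an endpoint of $I$, so by \eqref{eq:light} at most $36\lambda m$ guests have $v_j\le L$. For $i\ge0$, the start windows of the guests with $2^iL<v_j\le2^{i+1}L$ lie in a common interval of length $5\cdot2^iL$. By Lemma~\ref{lem:sparse}(b), there are at most $10\lambda m$ such guests. Only indices $i<\log\tau$ occur, which proves the first claim.

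By \eqref{eq:volume}, a candidate contains at most $2m$ guests with $p_j>L$. The number of ways to choose them is at most
\[
\sum_{h\le2m}\binom{|\Gamma(I)|}{h}\le\bigl(O(\lambda\log\tau)\bigr)^{2m}\le2^{O(\lambda m)}(\log\tau)^{2m}.
\]
The set $X$ of its remaining guests satisfies $\sum_{j\in X}v_j\le\lambda\sum_{j\in X}p_j\le2\lambda mL$. The number of such sets is at most
\begin{align*}
\sum_{X\subseteq\Gamma(I)}2^{\,2\lambda m-\sum_{j\in X}v_j/L}
&=2^{2\lambda m}\prod_{j\in\Gamma(I)}\bigl(1+2^{-v_j/L}\bigr)\\
&\le2^{2\lambda m}\exp\Bigl(36\lambda m+10\lambda m\sum_{i\ge0}2^{-2^i}\Bigr)=2^{O(\lambda m)}.\qedhere
\end{align*}
\end{proof}

We also need to know when the machines become available. For a time $t$, let
\[
C_t:=\{t\}\cup\{s+p_j\mid j\in J,\ s\in A_j,\ s<t<s+p_j\}.
\]
A \emph{state at time $t$} is a nondecreasing vector of $m$ elements of $C_t$.

\begin{lemma}\label{lem:states}
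For every $t$, we have $|C_t|\le3m(\sigma+1)$, and there are at most $(11(\sigma+1))^m$ states at time $t$.
\end{lemma}

\begin{proof}
Suppose that $s\in A_j$, $s<t$, and $s+p_j>t+2\sigma$. Then $d_j-p_j\le s+\sigma<t+\sigma$ and $t_j+p_j\ge s-\sigma+p_j>t+\sigma$. So the core of $j$ contains $t+\sigma$. At most $m$ jobs have this property, and each contributes at most $\sigma+1$ elements to $C_t$. Hence $|C_t|\le2\sigma+1+m(\sigma+1)\le3m(\sigma+1)$. The number of states is $\binom{|C_t|+m-1}{m}\le(4e(\sigma+1))^m$.
\end{proof}

We can now give the algorithm, followed by its correctness and its running time.

\begin{algorithm}\label{alg}
For each node $I=[a,b)$ and each candidate $Y$ for $I$, we compute a Boolean matrix $M_{I,Y}$, proceeding from the leaves to the roots. Its rows are the states at time $a$, and its columns are the states at time $b$.
\begin{enumerate}
\item[(a)] Let $I$ be a leaf. To \emph{start} job $j$ from a nondecreasing vector $z$ means to start it at time $z_1$, replace $z_1$ by $z_1+p_j$, and sort the vector. Set $M_{I,Y}[x,y]:=1$ if the jobs of $Y$ can be started from $x$ in some order such that all start times are less than $b$, and raising all entries below $b$ to $b$ in the resulting vector gives $y$.
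\item[(b)] Let $I$ be split into a left part $I_1$ and a right part $I_2$. Set
\[
M_{I,Y}:=\bigvee M_{I_1,Y_1}M_{I_2,Y_2},
\]
where $Y_1$ and $Y_2$ range over the candidates for $I_1$ and $I_2$ with $Y=Y_1\uplus Y_2$.
\end{enumerate}
We \emph{prune} each matrix as soon as it is computed: among the ones in a row whose columns agree in $y_1,\dots,y_{m-1}$, we keep only the one with the smallest $y_m$.

Finally, we sweep over the roots from left to right. At each endpoint we keep a set of pairs $(Z,x)$, where $x$ is a state and $Z$ is the set of crossing jobs that have already been started. At the first endpoint $a$, the only pair is $(\emptyset,(a,\dots,a))$. For a root $I=[a,b)$, a pair $(Z,x)$ at $a$ yields a pair $(Z',y)$ at $b$ if there is a candidate $Y$ for $I$ such that
\begin{itemize}
\item $Y\cap Z=\emptyset$ and $M_{I,Y}[x,y]=1$,
\item $Y\cup Z$ contains all guests of $I$ that do not cross $b$, and
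\item $Z'$ consists of the jobs in $Y\cup Z$ that cross $b$.
\end{itemize}
We accept if there is a pair at the last endpoint.
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg} accepts exactly the yes-instances.
\end{lemma}

\begin{proof}
Suppose that $M_{I,Y}[x,y]=1$. Then the jobs of $Y$ can be scheduled within their windows on machines available from the times $x$, so that afterwards the machines are available from the times $y$, in some order. For a leaf, this holds because every job $j\in Y$ is started in $I\subseteq A_j$. For the other nodes, it follows by concatenating schedules. An accepting sweep chooses candidates that partition $J$, and so yields a feasible schedule.

For the converse, fix a feasible schedule whose start times $s_j$ have minimum sum. Let $Y(I)$ be the set of jobs starting in a node $I$. It is a candidate by Lemma~\ref{lem:sparse}(a). Let $x(t)$ list, in nondecreasing order, the $m$ largest numbers among $m$ copies of $t$ and the completion times of the jobs starting before $t$. This is a state at time $t$. We claim that, for every node $I=[a,b)$,
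\begin{equation}\label{eq:dom}
\text{each row $x\le x(a)$ of $M_{I,Y(I)}$ has a one in some column $y\le x(b)$.}
\end{equation}
Applied to the roots, this shows that the sweep accepts. Pruning preserves \eqref{eq:dom}, and so does the product in step (b). It remains to consider a leaf $I$.

Order all jobs by start time, and start the jobs of $Y(I)$ from $x(a)$ in this order. We show by induction that each job $j$ is started at $s_j$. If this holds for the earlier jobs, then the current vector $z$ lists the $m$ largest numbers among $m$ copies of $a$ and the completion times of all jobs preceding $j$.

If $z_1>s_j$, then $m$ preceding jobs are active at time $s_j$ together with $j$, which is impossible. If $z_1<s_j$, then $s_j-1\in I\subseteq A_j$. Every job active at time $s_j-1$ precedes $j$ and has completion time greater than $z_1$, so there are at most $m-1$ of them. Thus $j$ could start one unit earlier, contradicting minimality. Hence $z_1=s_j$.

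Raising the final vector to $b$ gives $x(b)$. Starting a job and raising entries are both monotone operations on nondecreasing vectors. So the same order works from any state $x\le x(a)$ and leads to a state $y\le x(b)$. This proves \eqref{eq:dom}.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} can be implemented to run in $2^{O(\lambda m)}(\log\tau)^{O(m)}\tau^{\mu}\cdot n+O(n\log n)$ time.
\end{lemma}

\begin{proof}
In this proof, $O^*$ hides factors of the form $2^{O(\lambda m)}(\log\tau)^{O(m)}$. There are $O^*(n)$ nodes, so it suffices to spend $O^*(\tau^\mu)$ time on each. Note that $\mu=1$ for $m=1$, and $\mu\ge2m$ for $m\ge2$.

First consider the jobs whose time window meets a block $[a,b)$. By Lemma~\ref{lem:sparse}(b), only $O(\lambda m\tau)$ of them have a start window meeting $[a-2\tau,b)$. The others have $a-\sigma$ in their core, so there are at most $m$ of those. After sorting, one sweep that skips the gaps finds all blocks and their lists of jobs in $O^*(\tau n)$ time. From these lists, we obtain the splitting point of a node, its sets $J(I)$ and $\Gamma(I)$, and the sets $C_t$ at its endpoints in $O^*(\tau)$ time.

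A candidate is represented by its guests. These sets of guests are closed under taking subsets, so by Lemma~\ref{lem:cand} backtracking lists all candidates in $O^*(1)$ time. Matrices are stored as lists of their ones. By Lemma~\ref{lem:states}, they have $O^*(\tau^m)$ rows and columns. After pruning, they have $O^*(\tau^{m-1})$ ones per row.

Let $I=[a,b)$ be a leaf. If $Y=\emptyset$, then each row has a single one, which is computed directly. Otherwise, $I$ lies in a block. Each $j\in Y$ has $p_j\ge v_j/\lambda\ge|I|/\lambda$, so \eqref{eq:volume} gives $|Y|\le2\lambda m$. For each row, we search through the reachable pairs consisting of a subset of $Y$ and the current vector. The entries of this vector lie in $I\cup C_b$, a set of size $O(m\tau)$. So there are $O^*(\tau^m)$ such pairs, and the matrix takes $O^*(\tau^{2m})$ time. For $m=1$, the row and the subset determine the vector, and the time is $O^*(\tau)$.

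Every other node needs $O^*(1)$ Boolean matrix products. With fast matrix multiplication, each takes $O^*(\tau^{\omega m})$ time.\footnote{As usual, $\omega$ has to be read here as any fixed number greater than the matrix multiplication exponent. The difference is absorbed by $\varepsilon$ in Theorem~\ref{thm:loose}.} Alternatively, following the lists of ones takes $O^*(\tau^m\cdot\tau^{m-1}\cdot\tau^{m-1})$ time. We use the faster method.

In the final sweep, there are at most $2^{18\lambda m}$ sets $Z$ at each endpoint. Each root therefore takes $O^*(\tau^{2m-1})$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Test properties (b) and (c) of Lemma~\ref{lem:sparse} and, if they hold, run Algorithm~\ref{alg}. The answer is correct by Lemma~\ref{lem:correct}. The time bound follows from Lemma~\ref{lem:time}, since $\tau\le2(\sigma+1)$ and $(\log\tau)^{O(m)}\le2^{O(m)}\tau^{\varepsilon m/2}$ for fixed $\varepsilon$.
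\end{proof}

For small looseness, the order of the jobs on a machine is essentially forced. This is a familiar source of tractability \citep[see, for example,][]{BNO07}, and it leads to a routine dynamic program. We include it because it meets our lower bounds exactly.

\begin{proposition}\label{prop:two}
For $\lambda\le2$ and fixed $m$, \ICS{} is solvable in $(\sigma+1)^{m-1}\poly(n)$ time.
\end{proposition}

\begin{proof}
In any feasible schedule, the real interval $[s_j,s_j+p_j]$ contains the midpoint of the time window of $j$. So the jobs on a machine have nondecreasing midpoints, and at most two of them have the same midpoint. Reject if more than $2m$ jobs share a midpoint. Otherwise, process the jobs by increasing midpoint, trying all orders within each group of equal midpoints. Append each job to some machine as early as possible, trying all machines on which it meets its deadline. The finishing time of a machine takes at most $n(\sigma+1)+1$ values. After each group, it suffices to keep the smallest finishing time of machine $m$ for each tuple of finishing times of the other machines.
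\end{proof}

\begin{remark}
By Theorem~\ref{thm:hard}(iii), the exponent $m-1$ is optimal for all $m\ge2$ and $1<\lambda\le2$ under the strong CNF hypothesis. For $m=1$, Proposition~\ref{prop:two} and Theorem~\ref{thm:hard}(ii) show that $\lambda=2$ is the exact boundary between polynomial-time solvability and NP-hardness.
\end{remark}

\section{A faster algorithm for bounded slack}\label{sec:slack}

An instance with slack $\sigma$ has looseness $\sigma+1$. Theorem~\ref{thm:loose} thus already replaces the factor $(\sigma+1)^{(2\sigma+1)m}$ of \citet{BNS17} by $2^{O(\sigma m)}$. By Theorem~\ref{thm:hard}(iv), the product $\lambda m$ in the exponent is presumably unavoidable. The product $\sigma m$, in contrast, can be avoided.

\begin{theorem}\label{thm:slack}
\ICS{} with slack $\sigma$ is solvable in
\[
(m+1)^{\sigma}\cdot(11(\sigma+1))^m\cdot\poly(\sigma+m)\cdot n+O(n\log n)
\]
time.
\end{theorem}

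\noindent
The idea is to record how many jobs are active at each time, without recording which ones. Sort the jobs so that $t_1\le\dots\le t_n$. The \emph{profile} of a feasible schedule of the jobs $1,\dots,j$ maps each time $t\ge t_j$ to the number of jobs active at $t$. As before, we assume properties (b) and (c) of Lemma~\ref{lem:sparse}.

\begin{lemma}\label{lem:profile}
For each $j$, there are at most $(m+1)^{\sigma+1}(11(\sigma+1))^m$ profiles, and each is described by $\sigma+1+m$ numbers.
\end{lemma}

\begin{proof}
Let $\theta:=t_j+\sigma+1$. There are at most $(m+1)^{\sigma+1}$ possibilities for the values on $[t_j,\theta)$. The jobs $1,\dots,j$ all start before $\theta$. So the remaining values are determined by the at most $m$ completion times that exceed $\theta$. Padded with copies of $\theta$, these form a state at time $\theta$, and Lemma~\ref{lem:states} applies.
\end{proof}

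\begin{proof}[Proof of Theorem~\ref{thm:slack}]
We compute the set of all profiles for $j=1,\dots,n$ in turn. For each profile of the jobs $1,\dots,j$, try each of the at most $\sigma+1$ start times of job $j+1$. Since $t_{j+1}\ge t_j$, the profile determines whether at most $m$ jobs remain active at all times, and it determines the new profile. Computing the new profile and removing duplicates with a search tree takes $\poly(\sigma+m)$ time. We accept if there is a profile for $j=n$. Lemma~\ref{lem:profile} gives the time bound.
\end{proof}

\begin{remark}
\citet{BNS17} also asked about the parameter $\lambda+\sigma$. Since slack $2$ implies looseness $3$, the NP-hardness result of \citet{CEHWW04} for $\sigma=2$ already holds when $\lambda+\sigma$ is constant. Hence the dependence on $m$ in Theorems~\ref{thm:loose} and~\ref{thm:slack} cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$.
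\end{remark}

\section{Conclusion}

The looseness and the number of machines play different roles in \ICS. The looseness costs only a factor $2^{O(\lambda m)}$. The number of machines determines the degree of the pseudo-polynomial running time and makes the problem XNLP-complete. Under the CNF hypothesis, both exponents in $2^{O(\lambda m)}\ell^{O(m)}$ have the right order of growth.

We have not determined the exact exponent of $\ell$ for $\lambda>2$. Our upper bound is arbitrarily close to $\min\{\omega m,3m-2\}$, while the strong CNF hypothesis gives the lower bound $m-1$. We also do not know whether the factor $(m+1)^\sigma$ in Theorem~\ref{thm:slack} can be replaced by $2^{O(\sigma)}$.

\end{document}
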